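\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\wt{\mathrm{wt}}
\def\row{\mathrm{row}}
\def\col{\mathrm{col}}
\def\sgn{\mathrm{sgn}}
\def\maj{\mathrm{maj}}
\def\crs{\mathrm{cr}}
\def\ev{\mathrm{ev}}
\def\tab{\mathrm{tab}}
\def\GT{\mathrm{GT}}
\def\NAF{\mathrm{NAF}}
\def\AW{\mathrm{AW}}

\title{A Gelfand-Tsetlin pattern formula for\\ type $GL_n$ relative Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We expand every relative (permuted basement) Macdonald polynomial $E^z_\mu$ as a signed sum of explicit products, indexed by Gelfand-Tsetlin patterns in cylindrical coordinates. There are at most $\prod_{i<j}(\lambda_i-\lambda_j+j-i)$ terms, where $\lambda$ is the decreasing rearrangement of $\mu$. For fixed $n$ this is polynomial in $\lambda_1-\lambda_n$, while the alcove walk and nonattacking fillings formulas have exponentially many terms. For $z=1$ and increasing $\mu$ the number of terms is optimal among product expansions, up to a factor depending only on $n$. The same patterns, with the same weights, give a formula for the nonsymmetric interpolation Macdonald polynomials of Knop and Sahi and for their relative versions.
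\end{abstract}

\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

The relative Macdonald polynomials $E^z_\mu$ are indexed by a permutation $z\in S_n$ and a composition $\mu\in\ZZ^n_{\ge0}$. They include the nonsymmetric Macdonald polynomials $E_\mu$ and the ASEP polynomials, and each symmetric Macdonald polynomial $P_\lambda$ is a sum of them. Guo and Ram \cite[Theorem 1.1]{GR21} give parallel proofs of two monomial expansions of $E^z_\mu$ in which every term is a product:
\begin{itemize}
\item[(a)] the sum over alcove walks of \cite{RY08}, and
\item[(b)] the sum over nonattacking fillings of \cite{HHL06} and \cite{Al16}.
\end{itemize}
Following Lenart \cite{Len08}, they obtain (b) by compressing (a). For $P_\lambda$ there is a third expansion, Macdonald's sum over column strict tableaux \cite[Ch.\ VI (7.13$'$)]{Mac}, which is far shorter when the rows of $\lambda$ are long.

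This paper proves an expansion of the third kind for every $E^z_\mu$ (Theorem \ref{main}). For fixed $n$ it reduces the number of terms from exponential to polynomial. For $\mu=(0,d,2d,\ldots,(n-1)d)$ and any $z$, the numbers of terms are
$$
\begin{array}{l|c|c}
&\hbox{general $n$ and $d$} &n=3,\ d=10\\ \hline
\hbox{alcove walks} &\rule{0pt}{15pt}2^{d\binom{n+1}{3}} &1\,099\,511\,627\,776\\
\hbox{nonattacking fillings} &(1!\,2!\cdots n!)^d &61\,917\,364\,224\\
\hbox{patterns} &\le (d+1)^{\binom n2}\,1!\,2!\cdots(n-1)! &\le 2662
\end{array}
$$
Replacing each monomial by a product of linear factors turns our formula into one for the relative interpolation polynomials $E^{*z}_\mu$, whose top degree components are the $E^z_\mu$. This is a nonsymmetric counterpart of Okounkov's tableau formula \cite{Ok98}.

Section 1 states the results and can be read on its own. Section 2 studies the weights, Section 3 collects what is needed about Macdonald polynomials, and Section 4 proves the recursions. Where \cite{GR21} removes one step or one box at a time, our recursions remove one variable at a time.

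Formula (b) has been shortened before. The multiline queue formula of \cite{CMW18} does this when $\mu$ is a partition. Jin and Lin \cite{JL26} and Stewart \cite{St26} treat compositions, the latter with a formula proved for a family of shapes and conjectured in general. For partitions these three formulas have the same number of terms \cite[\S1]{St26}, and when the parts are distinct this is still the number of nonattacking fillings (see \cite[\S4]{CMW18}). Compression for Koornwinder polynomials is carried out in \cite{CGR26}. For interpolation ASEP polynomials, Ben Dali and Williams \cite{BDW25} give a sum over signed multiline queues which extends the formula of \cite{CMW18}.

The work closest to our method is that of Mironov, Morozov and Popolitov \cite{MMP26a}, who study the expansion of $E_\mu$ in nonsymmetric Macdonald polynomials in $n-1$ variables. As they summarize in \cite[\S5.1]{MMP26b}, they found that the coefficients factor and gave a collection of explicit expressions for them. The observation that the coefficients factor is therefore theirs. The case $k=n$ of Proposition \ref{varbyvar} should overlap with their expressions, though we have not compared the two term by term. A continuous analogue is Sawyer's reduction formula for the Dunkl kernel \cite{Saw24}. What we believe to be new is a single closed formula, with proof and exact support, for all $n$, $\mu$ and $z$, together with its extension to interpolation polynomials.

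Three ingredients of the proofs are borrowed. The plan of checking a formula against the Knop-Sahi recursion is that of \cite{HHL06}. The polynomial $K_k$ of Section 2 is modelled on the nonsymmetric factor of the Mimachi-Noumi kernel \cite{MN98}, here evaluated at eigenvalues. The dehomogenization map of Section 3 goes back to Knop \cite{Kn97}.

The formula has two limitations. First, some of its terms are negative, and it is not obtained by grouping nonattacking fillings. We can remove the signs only for $n\le3$ (Remark \ref{signs}). Second, it can be longer than (b) for small shapes: for $E_{(0,1,0)}$ there are three patterns and two fillings.

\section{Boxes, patterns and weights}

This section defines patterns and their weights, states the main theorem, and compares the number of terms with that of the earlier formulas. Throughout, $q$ and $t$ are indeterminates, $\FF=\QQ(q,t)$, and $(x;q)_a=(1-x)(1-qx)\cdots(1-q^{a-1}x)$. We write $[S]=1$ if the statement $S$ is true and $[S]=0$ otherwise.

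\subsection{Boxes and patterns}

Fix $n\in\ZZ_{>0}$. As in \cite[\S1.1]{GR21}, identify the box in row $i\in\{1,\ldots,n\}$ and column $a\in\ZZ_{\ge0}$ with its \emph{cylindrical coordinate}
$$b=i+na,\qquad\hbox{and write}\qquad \row(b)=i,\quad \col(b)=a.$$
Thus a box is a positive integer. For $\mu\in\ZZ^n_{\ge0}$ let $|\mu|=\mu_1+\cdots+\mu_n$ and
$$B_\mu=\{1+n\mu_1,\ 2+n\mu_2,\ \ldots,\ n+n\mu_n\}.$$
These are the boxes at the ends of the rows of the diagram of $\mu$ with basement. Two sets of boxes $B=\{b_1<\cdots<b_m\}$ and $C=\{c_1<\cdots<c_{m-1}\}$ \emph{interlace}, written $C\prec B$, if
$$b_1\le c_1\le b_2\le\cdots\le c_{m-1}\le b_m.$$

Let $z\in S_n$. A \emph{pattern} of type $(z,\mu)$ is a sequence $\Gamma=(\Gamma_1,\ldots,\Gamma_n)$, where $\Gamma_m$ is a set of $m$ boxes, such that
\begin{itemize}
\item[(a)] $\Gamma_1\prec\Gamma_2\prec\cdots\prec\Gamma_n=B_\mu$, and
\item[(b)] $\Gamma_m$ has one box in each of the rows $z^{-1}(1),\ldots,z^{-1}(m)$.
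\end{itemize}
So $\Gamma$ is a Gelfand-Tsetlin pattern in which each level has a prescribed set of residues modulo $n$. Put $\Gamma_0=\emptyset$, and let $\GT^z_\mu$ be the set of patterns of type $(z,\mu)$. For example,
\begin{equation}\label{patex}
\begin{matrix}1&&6&&8\\ &2&&7\\ &&4\end{matrix}
\qquad\hbox{is a pattern for $n=3$, $z=1$, $\mu=(0,2,1)$.}
\end{equation}

\subsection{Weights}

Let $B=\Gamma_m=\{b_1<\cdots<b_m\}$ and $C=\Gamma_{m-1}=\{c_1<\cdots<c_{m-1}\}$ be consecutive levels of a pattern. Define $\sigma\in S_m$ by
$$\sigma(i)=j\ \hbox{ if $\row(b_i)=\row(c_j)$},\qquad
\sigma(i)=m\ \hbox{ if $C$ has no box in the row of $b_i$},$$
and let $L=\{i\ |\ \sigma(i)<i\}$. With $\ell(\sigma)$ the number of inversions of $\sigma$, put
$$\sgn(B,C)=(-1)^{\ell(\sigma)+\#L},\qquad
\maj(B,C)=\sum_{i\in L}\big(\col(b_i)-\col(c_{\sigma(i)})\big),$$
$$\crs(B,C)=\sum_{\substack{i<j\\ \row(b_i)<\row(b_j)}}\big([\sigma(j)<i]+[j\le\sigma(i)]\big).$$
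Going from $B$ to $C$, interlacing forces $b_i$ to move weakly left in its row if $i\in L$, and to move weakly right or disappear otherwise. So $\maj(B,C)\ge0$ is the total leftward movement.

For $d,r\in\ZZ_{\ge0}$ let
\begin{equation}\label{Psidefn}
G_d(r)=\frac{(t^{d+1};q)_{\lceil r/n\rceil}}{(qt^d;q)_{\lfloor r/n\rfloor}},
\qquad\hbox{and put}\qquad
\Psi(B,C)=\prod_{1\le i\le j<m}
\frac{G_{j-i}(c_j-b_i)\,G_{j-i}(b_{j+1}-c_i)}{G_{j-i}(c_j-c_i)\,G_{j-i}(b_{j+1}-b_i)}.
\end{equation}
If every box $b$ is replaced by $n\,\col(b)$, this product becomes Macdonald's branching coefficient $\psi$ of \cite[Ch.\ VI \S6]{Mac}. The \emph{weight of the pair} $(B,C)$ is
\begin{equation}\label{thetadefn}
\theta(B,C)=\sgn(B,C)\,q^{\maj(B,C)}\,t^{\crs(B,C)}\,\Psi(B,C).
\end{equation}
It is never zero. The \emph{weight of the pattern} $\Gamma\in\GT^z_\mu$ is
\begin{equation}\label{wtdefn}
\wt(\Gamma)=t^{-N(z,\mu)}\prod_{m=1}^n\theta(\Gamma_m,\Gamma_{m-1}),
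\qquad N(z,\mu)=\#\{i<j\ |\ z(i)>z(j),\ \mu_i\le\mu_j\}.
\end{equation}
Finally, with the convention $\col(c_0)=0$, let
$$S_m=\{(i,a)\ |\ 1\le i\le m,\ \ \col(c_{i-1})\le a<\col(b_i)\},$$
and define
\begin{equation}\label{xGamma}
x^\Gamma=\prod_{m=1}^n x_m^{\#S_m}
\qquad\hbox{and}\qquad
x^{*\Gamma}=\prod_{m=1}^n\ \prod_{(i,a)\in S_m}(x_m-q^at^{i-1}).
\end{equation}

The columns of the boxes of $\Gamma_m$ are the parts of a partition $\lambda^{(m)}$. Since $\col$ is weakly increasing, each $\lambda^{(m)}/\lambda^{(m-1)}$ is a horizontal strip. Filling this strip with $m$'s gives a column strict tableau $T=\tab(\Gamma)$, whose monomial $x^T$ is $x^\Gamma$.

\subsection{Formulas for $E^z_\mu$ and $E^{*z}_\mu$}

The polynomials $E^z_\mu$ and $E^{*z}_\mu$ are defined in \eqref{Ezdefn} and \eqref{Estarzdefn}.

\begin{thm}\label{main}
Let $\mu\in\ZZ^n_{\ge0}$ and $z\in S_n$, and let $\lambda$ be the decreasing rearrangement of $\mu$.
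\begin{itemize}
\item[(a)] Pattern formula:\quad $\displaystyle E^z_\mu=\sum_{\Gamma\in\GT^z_\mu}\wt(\Gamma)\,x^\Gamma$.
\item[(b)] Interpolation pattern formula:\quad $\displaystyle E^{*z}_\mu=\sum_{\Gamma\in\GT^z_\mu}\wt(\Gamma)\,x^{*\Gamma}$.
\item[(c)] Number of terms:\quad $\displaystyle \#\GT^z_\mu\le\prod_{1\le i<j\le n}(\lambda_i-\lambda_j+j-i)$.
\end{itemize}
\end{thm}

\begin{proof}
Parts (a) and (b) come from iterating the variable by variable recursions, Propositions \ref{varbyvar} and \ref{varbyvarstar}. By \eqref{Ezdefn}, part (a) says that $H_zE_\mu=\sum_\Gamma x^\Gamma\prod_m\theta(\Gamma_m,\Gamma_{m-1})$. For $n=1$ this is $E_{(a)}=x_1^a$.

Let $n\ge2$ and $k=z^{-1}(n)$, and for $j<n$ write $\hat\jmath=j+[j\ge k]$. Then $z=z's_{n-1}\cdots s_k$, with lengths adding, where $z'\in S_{n-1}$ is given by $z'(j)=z(\hat\jmath)$. Proposition \ref{varbyvar} gives
$$H_zE_\mu=\sum_\nu\theta^k_{\mu\nu}\,x_n^{|\mu|-|\nu|}\,H_{z'}E_\nu(x_1,\ldots,x_{n-1}).$$
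The nonzero terms correspond to the possible levels $\Gamma_{n-1}=\{\hat\jmath+n\nu_j\ |\ j<n\}$, with $\theta^k_{\mu\nu}=\theta(\Gamma_n,\Gamma_{n-1})$ and $|\mu|-|\nu|=\#S_n$.

For boxes $b=i+na$ and $b'=i'+na'$, we have $b<b'$ exactly when $(a,i)<(a',i')$ lexicographically, and
$$\lceil(b'-b)/n\rceil=a'-a+[i'>i],\qquad \lfloor(b'-b)/n\rfloor=a'-a-[i'<i].$$
Hence the relabelling $\hat\jmath+na\mapsto j+(n-1)a$ identifies the patterns having a given $\Gamma_{n-1}$ with $\GT^{z'}_\nu$. It preserves $\theta(\Gamma_m,\Gamma_{m-1})$ and $S_m$ for $m<n$. So (a) follows by induction on $n$. The proof of (b) is the same, starting from $E^*_{(a)}=(x_1-1)(x_1-q)\cdots(x_1-q^{a-1})$.

(c) Once $\tab(\Gamma)$ is known, the level $\Gamma_m$ is determined by a matching of $m$ given rows with $m$ given columns. So the fibers of $\tab$ have at most $1!\,2!\cdots(n-1)!$ elements. The number of column strict tableaux of shape $\lambda$ with entries at most $n$ is
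\begin{equation}\label{weyl}
s_\lambda(1,\ldots,1)=\frac{\prod_{i<j}(\lambda_i-\lambda_j+j-i)}{1!\,2!\cdots(n-1)!},
\end{equation}
by Weyl's dimension formula, and (c) follows.
\end{proof}

To illustrate, let $z=1$ and $\mu=(0,2,1)$, so that $B_\mu=\{1,6,8\}$. There are four choices for $\Gamma_2$:
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c|c|c}
\Gamma_2&\nu&\sigma(1)\sigma(2)\sigma(3)&\sgn&\maj&\crs&\Psi\\ \hline
\{1,8\}&(0,2)&132&+&0&0&1\\
\{4,8\}&(1,2)&132&+&0&0&\frac{1-t}{1-qt}\\
\{2,7\}&(2,0)&231&-&2&1&\frac{(1-t)^2}{(1-q^2t)(1-q^2t^2)}\\
\{5,7\}&(2,1)&231&-&1&1&\frac{(1-t)^2}{(1-qt)(1-q^2t^2)}
\end{array}
$$
The first application of the recursion is therefore
\begin{align*}
E_{(0,2,1)}&=x_3E_{(0,2)}+\frac{1-t}{1-qt}E_{(1,2)}\\
&\qquad-\frac{q^2t(1-t)^2}{(1-q^2t)(1-q^2t^2)}x_3E_{(2,0)}-\frac{qt(1-t)^2}{(1-qt)(1-q^2t^2)}E_{(2,1)}.
\end{align*}
Since $\theta(\{2,7\},\{4\})=q\frac{1-t}{1-qt}$, the pattern \eqref{patex} has
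$$\wt(\Gamma)=\frac{-q^3t(1-t)^3}{(1-qt)(1-q^2t)(1-q^2t^2)},\qquad x^\Gamma=x_1x_2x_3,\qquad
x^{*\Gamma}=(x_1-1)(x_2-qt)(x_3-t).$$

\subsection{Comparison with the other formulas}

Let $\AW^z_\mu$ and $\NAF^z_\mu$ be the sets of alcove walks and nonattacking fillings in \cite[Theorem 1.1]{GR21}. A \emph{product expansion} of a polynomial is an expression of it as a sum of terms
$$\pm\,q^at^b\,x_1^{\gamma_1}\cdots x_n^{\gamma_n}\prod_r(1-q^{i_r}t^{j_r})^{\pm1},
\qquad a,b,i_r,j_r\in\ZZ_{\ge0},\quad (i_r,j_r)\ne(0,0),$$
each product being finite. The formula of \cite{HHL06} and Theorem \ref{main}(a) for $z=1$ are product expansions of $E_\mu$.

\begin{prop}\label{compare}
Keep the notation of Theorem \ref{main}, and let $e=\lambda_1-\lambda_n$.
\begin{itemize}
\item[(a)] $\#\GT^z_\mu\le(e+n)^{\binom n2}$, while $\#\AW^z_\mu\ge\#\NAF^z_\mu\ge2^{e-1}$.
\item[(b)] If $\mu$ is weakly increasing, then every product expansion of $E_\mu$ has at least $s_\lambda(1,\ldots,1)$ terms. So the pattern formula for $E_\mu$ is within a factor $1!\,2!\cdots(n-1)!$ of the shortest product expansion.
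\end{itemize}
\end{prop}

\begin{proof}
(a) The first bound follows from Theorem \ref{main}(c). For $1\le j\le\mu_i$ let
$$u_\mu(i,j)=\#\{i'<i\ |\ \mu_{i'}<j\}+\#\{i'>i\ |\ \mu_{i'}<j-1\}.$$
By \cite[\S2]{GR21b}, $\#\AW^z_\mu=\prod2^{u_\mu(i,j)}$ and $\#\NAF^z_\mu=\prod(u_\mu(i,j)+1)$. (These also give the table in the introduction.) If $\mu_i=\lambda_1$ and $\lambda_n+2\le j\le\lambda_1$, then $u_\mu(i,j)\ge1$, which proves the second bound.

(b) At $q=t=0$ each term of a product expansion becomes $0$ or $\pm$ a monomial. It is therefore enough to use the known fact that $E_\mu$ specializes to the Schur function $s_\lambda$. Here is a short proof.

In Proposition \ref{varbyvar} for $E_\lambda$, with $k=n$, a term survives at $q=0$ only if $\nu_j\ge\lambda_j$ for all $j<n$. Interlacing gives $|\nu|\le|\lambda|-\lambda_n$, so $\nu=(\lambda_1,\ldots,\lambda_{n-1})$. By induction on $n$ and the normalization of $E_\lambda$, it follows that $E_\lambda$ specializes to $x^\lambda$. At $q=t=0$ the recursion \eqref{Es} produces $E_{s_i\eta}$ from $E_\eta$ by the Demazure operator $(x_i-x_{i+1})^{-1}(x_i-x_{i+1}s_i)$. The Demazure character formula now gives $s_\lambda$ for the increasing rearrangement. The last sentence of (b) follows from \eqref{weyl}.
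\end{proof}

The map $\tab$ compresses the pattern formula to Macdonald's formula $P_\lambda=\sum_T\psi_Tx^T$. Let $W^\lambda$ be the set of minimal length representatives of the cosets $z\,\mathrm{Stab}(\lambda)$ in $S_n$. By \cite[(3.6)]{GR21}, $P_\lambda=\sum_{z\in W^\lambda}E^z_\lambda$.

\begin{cor}
If $T$ is a column strict tableau of shape $\lambda$ with entries at most $n$, then
$$\psi_T=\sum_{z\in W^\lambda}\ \sum_{\Gamma\in\GT^z_\lambda,\ \tab(\Gamma)=T}\wt(\Gamma).$$
\end{cor}

\begin{proof}
Let $\lambda^{(m)}$ be the shape formed by the entries $\le m$ of $T$. Let $p_m$ be the $\FF[x_{m+1},\ldots,x_n]$-linear projection which fixes $E_\nu(x_1,\ldots,x_m)$ for $\nu\in S_m\lambda^{(m)}$ and kills the other $E_\nu(x_1,\ldots,x_m)$. By Lemma \ref{UV}, $p_m$ commutes with $H_1,\ldots,H_{m-1}$. Thus it fixes $P_{\lambda^{(m)}}(x_1,\ldots,x_m)$ and kills the other symmetric Macdonald polynomials in these variables.

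Apply $p_1p_2\cdots p_{n-1}$ to $P_\lambda=\sum_zE^z_\lambda$. By Macdonald's branching rule the left side becomes $\psi_Tx^T$. By the recursion in the proof of Theorem \ref{main}, $E^z_\lambda$ becomes the sum of $\wt(\Gamma)x^T$ over the patterns with $\tab(\Gamma)=T$.
\end{proof}

\section{The coefficients $\theta^k_{\mu\nu}$}

The proof of the recursion uses two descriptions of the weight $\theta(B,C)$. The definition in cylindrical coordinates shows how it behaves when all boxes are shifted by $1$. A second description, as a value of a polynomial $K_k$, shows how it behaves when two adjacent rows are exchanged.

\subsection{Notation}

For $\mu\in\ZZ^n_{\ge0}$ let $\pi\mu=(\mu_n+1,\mu_1,\ldots,\mu_{n-1})$, and let $s_i\mu$ be $\mu$ with $\mu_i$ and $\mu_{i+1}$ exchanged. Every composition is reached from $0$ by the moves
\begin{equation}\label{moves}
\mu\mapsto\pi\mu\qquad\hbox{and}\qquad \mu\mapsto s_i\mu\ \hbox{ when $\mu_i>\mu_{i+1}$}.
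\end{equation}
(To go backwards, bring the first nonzero part to the front and apply $\pi^{-1}$.)

Define $v_\mu\in S_n$ by the condition that $i+n\mu_i$ is the $v_\mu(i)$th smallest element of $B_\mu$. This agrees with \cite[Proposition 2.1(b)]{GR21}. Put
$$y(\mu)=(y_1(\mu),\ldots,y_n(\mu)),\qquad\hbox{where}\quad y_i(\mu)=q^{\mu_i}t^{v_\mu(i)-1}.$$
If $y=y(\mu)$, then
\begin{equation}\label{yrules}
y(\pi\mu)=(qy_n,y_1,\ldots,y_{n-1}),\qquad
y(s_i\mu)=s_iy\ \hbox{ if $\mu_i\ne\mu_{i+1}$},\qquad
y_{i+1}=ty_i\ \hbox{ if $\mu_i=\mu_{i+1}$}.
\end{equation}
The same notation, with $n-1$ in place of $n$, applies to $\nu\in\ZZ^{n-1}_{\ge0}$.

For the rest of this section $n\ge2$. Given $k\in\{1,\ldots,n\}$, write $\hat\jmath=j+[j\ge k]$ and define
\begin{equation}\label{thetak}
C^k_\nu=\{\hat\jmath+n\nu_j\ |\ 1\le j<n\},\qquad
\theta^k_{\mu\nu}=\begin{cases}\theta(B_\mu,C^k_\nu),&\hbox{if $C^k_\nu\prec B_\mu$,}\\ 0,&\hbox{otherwise.}\end{cases}
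\end{equation}
The box $\hat\jmath+n\nu_j$ is the $v_\nu(j)$th smallest element of $C^k_\nu$.

We will use a second expression for $\crs$. Let $r_i=\row(b_i)$ and $\delta(\sigma)=\sum_{i\in L}(i-\sigma(i))$. Then
\begin{equation}\label{cralt}
\crs(B,C)=\delta(\sigma)+\sum_{(i,j):\ r_i<r_j}\big([\sigma(j)<i]-[j<i]\big).
\end{equation}
To see this, note that $\sum_i(i-\sigma(i))=0$ gives $\delta(\sigma)=\#\{(i,j)\ |\ j<i\le\sigma(j)\}$. The summand in \eqref{cralt} equals $[\sigma(j)<i<j]-[j<i\le\sigma(j)]$. So the right side of \eqref{cralt} is
$$\#\{(i,j)\ |\ r_i<r_j,\ \sigma(j)<i<j\}+\#\{(i,j)\ |\ r_j<r_i,\ j<i\le\sigma(j)\},$$
which is $\crs(B,C)$.

\subsection{Shifting the boxes}

\begin{lemma}\label{shift}
Let $\mu\in\ZZ^n_{\ge0}$, $\nu\in\ZZ^{n-1}_{\ge0}$ and $k\in\{2,\ldots,n\}$. Then
$$\theta^1_{\pi\mu,\nu}=t^{\,n-v_\mu(n)}\,\theta^n_{\mu\nu}
\qquad\hbox{and}\qquad
\theta^k_{\pi\mu,\pi\nu}=t^{\,v_\nu(n-1)-v_\mu(n)}\,\theta^{k-1}_{\mu\nu}.$$
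Also $\theta^k_{\pi\mu,\nu}=0$ if $\nu_1=0$.
\end{lemma}

\begin{proof}
If $\nu_1=0$, then $1\in C^k_\nu$, while all boxes of $B_{\pi\mu}$ are at least $2$. This gives the last statement.

Adding $1$ to every box takes $B_\mu$ to $B_{\pi\mu}$, $C^n_\nu$ to $C^1_\nu$, and $C^{k-1}_\nu$ to $C^k_{\pi\nu}$. It preserves interlacing, $\sigma$, and differences of boxes, and hence $\sgn$, $\maj$ and $\Psi$. Its effect on the order of the rows is that the last row becomes the first. Let $p=v_\mu(n)$. The sum in \eqref{cralt} loses the terms
$$\sum_{i\ne p}\big([\sigma(p)<i]-[p<i]\big)=p-\sigma(p)-[\sigma(p)<p]$$
and gains the terms
$$\sum_{j\ne p}\big([\sigma(j)<p]-[j<p]\big)=-[\sigma(p)<p].$$
So $\crs$ increases by $\sigma(p)-p$. Finally, $\sigma(p)=n$ for the pair $(B_\mu,C^n_\nu)$, and $\sigma(p)=v_\nu(n-1)$ for the pair $(B_\mu,C^{k-1}_\nu)$.
\end{proof}

\subsection{The polynomials $K_k$}

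For indeterminates $y=(y_1,\ldots,y_n)$ and $w=(w_1,\ldots,w_{n-1})$ let
\begin{equation}\label{Kdefn}
K_k(y;w)=(-1)^k\Big(\prod_{i\ne k}y_i\Big)\prod_{j=1}^{n-1}\Big(\prod_{i<\hat\jmath}(y_i-tw_j)\prod_{i>\hat\jmath}(y_i-w_j)\Big).
\end{equation}
For $\mu\in\ZZ^n_{\ge0}$ and $\nu\in\ZZ^{n-1}_{\ge0}$ define nonzero elements of $\FF$ by
\begin{equation}\label{Adefn}
A_\mu=\prod_{r<s}\big(y_r(\mu)-t^{[\mu_r>\mu_s]}y_s(\mu)\big),\qquad
A'_\nu=\prod_{r<s}\big(y_r(\nu)-t^{[\nu_r\le\nu_s]}y_s(\nu)\big).
\end{equation}
Let $\alpha$ and $\beta$ be the weakly increasing rearrangements of $\mu$ and $\nu$.

\begin{prop}\label{kernel}
There is $\zeta_{\mu\nu}\in\FF$, depending only on $\alpha$ and $\beta$, such that
$$\theta^k_{\mu\nu}=\zeta_{\mu\nu}\,\frac{K_k(y(\mu);y(\nu))}{A_\mu A'_\nu}\qquad\hbox{for all $k\in\{1,\ldots,n\}$,}$$
and such that $\zeta_{\mu\nu}=0$ unless
\begin{equation}\label{abinterlace}
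\alpha_1\le\beta_1\le\alpha_2\le\cdots\le\beta_{n-1}\le\alpha_n.
\end{equation}
\end{prop}

\begin{proof}
Write $B=B_\mu=\{b_1<\cdots<b_n\}$ and $C=C^k_\nu=\{c_1<\cdots<c_{n-1}\}$, so that $\col(b_i)=\alpha_i$ and $\col(c_j)=\beta_j$. If \eqref{abinterlace} fails, then $B$ and $C$ do not interlace, and we take $\zeta_{\mu\nu}=0$.

Assume \eqref{abinterlace}, and put
$$\xi_i=q^{\alpha_i}t^{i-1},\qquad \omega_j=q^{\beta_j}t^{j-1},\qquad \epsilon_{ij}=[\row(b_i)<\row(c_j)].$$
Let $\psi$ be the product in \eqref{Psidefn} with $b_i$ and $c_j$ replaced by $n\alpha_i$ and $n\beta_j$. We show that the statement holds with
$$\zeta_{\mu\nu}=(-1)^{\binom n2+n}\,\frac{\psi}{\omega_1\cdots\omega_{n-1}}.$$
The $\xi_i$ and $\omega_j$ are the entries of $y(\mu)$ and $y(\nu)$ which belong to $b_i$ and $c_j$. The definition of $\sigma$ does not require interlacing, and
\begin{equation}\label{Ksorted}
K_k(y(\mu);y(\nu))=(-1)^k\prod_{i:\ \sigma(i)\ne n}\xi_i\ \prod_{(i,j):\ j\ne\sigma(i)}(\xi_i-t^{\epsilon_{ij}}\omega_j),
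\end{equation}
where $1\le i\le n$ and $1\le j<n$.

\smallskip\noindent
\emph{Case 1: $B$ and $C$ do not interlace.} If $c_i<b_i$, then $\beta_i=\alpha_i$ and $\row(c_i)<\row(b_i)$, so \eqref{Ksorted} has the factor $\xi_i-\omega_i=0$. If $c_i>b_{i+1}$, then $\beta_i=\alpha_{i+1}$ and $\row(b_{i+1})<\row(c_i)$, so \eqref{Ksorted} has the factor $\xi_{i+1}-t\omega_i=0$. In both situations the two sides of the statement are $0$.

\smallskip\noindent
\emph{Case 2: $C\prec B$.} If $a\in\ZZ_{\ge0}$, $|h|<n$ and $na+h\ge0$, then
$$\frac{G_d(na+h)}{G_d(na)}=\begin{cases}1-q^at^{d+1},&\hbox{if $h>0$,}\\ 1,&\hbox{if $h=0$,}\\ 1-q^at^d,&\hbox{if $h<0$.}\end{cases}$$
Apply this to each factor of $\Psi(B,C)$, with $a$ the difference of the columns and $h$ the difference of the rows. The result is $\Psi(B,C)=\psi\,\Pi_{BC}/(\Pi_B\Pi_C)$, where
$$\Pi_{BC}=\prod_{\substack{i\le j\\ j\ne\sigma(i)}}\Big(1-\frac{t^{\epsilon_{ij}}\omega_j}{\xi_i}\Big)
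\prod_{\substack{i>j\\ j\ne\sigma(i)}}\Big(1-\frac{\xi_i}{t^{\epsilon_{ij}}\omega_j}\Big),$$
$$\Pi_B=\prod_{i<j}\Big(1-t^{-[\row(b_i)>\row(b_j)]}\frac{\xi_j}{\xi_i}\Big),\qquad
\Pi_C=\prod_{i<j}\Big(1-t^{[\row(c_i)<\row(c_j)]}\frac{\omega_j}{\omega_i}\Big).$$
Comparing with \eqref{Adefn} and \eqref{Ksorted} one factor at a time gives
$$A_\mu=(-t)^{\ell(v_\mu)}\,\Pi_B\prod_i\xi_i^{n-i},\qquad
A'_\nu=(-1)^{\ell(v_\nu)}\,\Pi_C\prod_j\omega_j^{n-1-j},$$
$$K_k(y(\mu);y(\nu))=(-1)^{k+\binom n2+\#L}\;t^{f}\,\Pi_{BC}\prod_i\xi_i^{n-i}\prod_j\omega_j^{n-j}\prod_{i\in L}\frac{\xi_i}{\omega_{\sigma(i)}},
\qquad\hbox{where}\quad f=\sum_{i>j}\epsilon_{ij}.$$
The last product is $q^{\maj(B,C)}t^{\delta(\sigma)}$. Therefore
$$\zeta_{\mu\nu}\frac{K_k(y(\mu);y(\nu))}{A_\mu A'_\nu}
=(-1)^{n-k+\ell(v_\mu)+\ell(v_\nu)+\#L}\;q^{\maj(B,C)}\;t^{\delta(\sigma)+f-\ell(v_\mu)}\;\Psi(B,C).$$
Now $f=\sum_{r_i<r_j}[\sigma(j)<i]$ and $\ell(v_\mu)=\sum_{r_i<r_j}[j<i]$, so the exponent of $t$ is $\crs(B,C)$ by \eqref{cralt}. In one-line notation, $\sigma v_\mu$ is $v_\nu$ with $n$ inserted in position $k$. It has length $\ell(v_\nu)+n-k$, so the sign is $\sgn(B,C)$.
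\end{proof}

Define operators on polynomials in $y$ by $\partial_i=(y_i-y_{i+1})^{-1}(1-s_i)$ and $D^y_i=-1+(y_i-ty_{i+1})\partial_i$, so that
\begin{equation}\label{Ddefn}
(D^y_iF)(y)=\frac{(1-t)y_{i+1}F(y)-(y_i-ty_{i+1})F(s_iy)}{y_i-y_{i+1}}.
\end{equation}
Define $D^w_j$ in the same way on polynomials in $w$.

\begin{lemma}\label{Kids}
Let $i\in\{1,\ldots,n-1\}$ and $k\in\{1,\ldots,n\}$.
\begin{itemize}
\item[(a)] $D^y_iK_{i+1}=K_i$ and $D^y_iK_i=(t-1)K_i+tK_{i+1}$.
\item[(b)] If $k\notin\{i,i+1\}$ and $j$ is defined by $\hat\jmath=i$, then $D^y_iK_k=D^w_jK_k$.
\item[(c)] With $k$ and $j$ as in (b), if $\zeta_{\mu\nu}\ne0$ and $\nu_j=\nu_{j+1}$, then $K_k(y(\mu);s_jy(\nu))=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) There is a polynomial $S$, symmetric in $y_i$ and $y_{i+1}$, such that
$$K_i=y_{i+1}(y_i-tw_i)S\qquad\hbox{and}\qquad K_{i+1}=-y_i(y_{i+1}-w_i)S.$$
Then $\partial_iK_{i+1}=w_iS$, $\partial_iK_i=tw_iS$, and $(y_i-ty_{i+1})w_iS=K_i+K_{i+1}$. These give both identities.

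(b) Here $K_k=(y_i-tw_{j+1})(y_{i+1}-w_j)S$, where $S$ is symmetric in $y_i,y_{i+1}$ and also in $w_j,w_{j+1}$. Since
$$(y_i-tw_{j+1})(y_{i+1}-w_j)=y_iy_{i+1}+tw_jw_{j+1}-y_iw_j-ty_{i+1}w_{j+1},$$
both sides of (b) equal $-K_k-(y_i-ty_{i+1})(w_j-tw_{j+1})S$.

(c) Let $y=y(\mu)$, $w=y(\nu)$ and $p=v_\nu(j)$. Then $v_\nu(j+1)=p+1$ and $\beta_p=\beta_{p+1}=\nu_j$, so \eqref{abinterlace} forces $\alpha_{p+1}=\nu_j$. Hence $y_l=w_{j+1}=tw_j$ for $l=v_\mu^{-1}(p+1)$. If $l>i$, then $K_k(y;s_jw)$ has the factor $y_l-w_{j+1}$. If $l\le i$, then it has the factor $y_l-tw_j$.
\end{proof}

\section{Type $GL_n$ Macdonald polynomials and interpolation polynomials}

The results of this section are known. We state them in the normalizations used in Section 4.

\subsection{Macdonald polynomials}

Let $s_i$ exchange $x_i$ and $x_{i+1}$. Define operators on $\FF[x_1,\ldots,x_n]$ by
$$H_i=t-\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(1-s_i),\qquad (gf)(x_1,\ldots,x_n)=f(x_2,\ldots,x_n,q^{-1}x_1),$$
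\begin{equation}\label{Zdefn}
Z_n=g^{-1}H_1\cdots H_{n-1},\qquad Z_i=tH_i^{-1}Z_{i+1}H_i^{-1}\quad\hbox{for $i<n$}.
\end{equation}
In the notation of \cite[\S3.1]{GR21}, $H_i=t^{\frac12}T_i$ and $Z_i=t^{\frac12(n-1)}Y_i^{-1}$. The $H_i$ satisfy the braid relations and
\begin{equation}\label{Hrels}
H_i^2=(t-1)H_i+t,\qquad H_ix_iH_i=tx_{i+1},\qquad H_ix_j=x_jH_i\quad\hbox{for $j\notin\{i,i+1\}$}.
\end{equation}
For a reduced word $z=s_{i_1}\cdots s_{i_\ell}$ put $H_z=H_{i_1}\cdots H_{i_\ell}$.

The nonsymmetric Macdonald polynomial $E_\mu$ is the polynomial with
$$Z_iE_\mu=y_i(\mu)E_\mu\qquad\hbox{for $i\in\{1,\ldots,n\}$}$$
in which $x^\mu$ has coefficient $1$. It is homogeneous of degree $|\mu|$, and the $E_\mu$ with $\mu\in\ZZ^n_{\ge0}$ form a basis of $\FF[x_1,\ldots,x_n]$. We have $E_0=1$. With $y=y(\mu)$, the following hold by \cite[Proposition 5.8 and (4.2)]{GR21}:
\begin{align}
E_{\pi\mu}&=t^{1-v_\mu(n)}\,x_1H_1\cdots H_{n-1}E_\mu=q^{\mu_n}x_1\,gE_\mu,\label{Epi}\\
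E_{s_i\mu}&=\Big(H_i-\frac{(1-t)y_{i+1}}{y_i-y_{i+1}}\Big)E_\mu\qquad\hbox{if $\mu_i>\mu_{i+1}$,}\label{Es}\\
H_iE_\mu&=tE_\mu\qquad\hbox{if $\mu_i=\mu_{i+1}$.}\label{Eeq}
\end{align}
With $N(z,\mu)$ as in \eqref{wtdefn}, the \emph{relative Macdonald polynomial} is
\begin{equation}\label{Ezdefn}
E^z_\mu=t^{-N(z,\mu)}H_zE_\mu.
\end{equation}
This agrees with \cite[(3.7)]{GR21}. Indeed, $\ell(zv_\mu^{-1})$ counts the pairs which $z$ and $v_\mu$ order differently, so $2N(z,\mu)=\ell(z)+\ell(zv_\mu^{-1})-\ell(v_\mu^{-1})$.

\begin{lemma}\label{UV}
The span of the $E_\mu$ with $\mu$ in a single $S_n$-orbit is stable under $H_1,\ldots,H_{n-1}$. Put $U_\mu=A_\mu E_\mu$ for $\mu\in\ZZ^n_{\ge0}$ and $V_\nu=E_\nu/A'_\nu$ for $\nu\in\ZZ^{n-1}_{\ge0}$. With $y=y(\mu)$ and $w=y(\nu)$,
\begin{align}
H_iU_\mu&=\frac{(1-t)y_{i+1}U_\mu-(y_i-ty_{i+1})U_{s_i\mu}}{y_i-y_{i+1}}&&\hbox{if $\mu_i>\mu_{i+1}$,}\label{HU}\\
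H_jV_\nu&=\frac{(1-t)w_{j+1}V_\nu+(w_{j+1}-tw_j)V_{s_j\nu}}{w_j-w_{j+1}}&&\hbox{for all $\nu$ and $1\le j\le n-2$.}\label{HV}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{Es}, \eqref{Eeq} and the quadratic relation, $H_i$ preserves the span of $E_\mu$ and $E_{s_i\mu}$. This gives the first statement. If $\mu_i>\mu_{i+1}$ and $\nu_j>\nu_{j+1}$, then
$$\frac{A_{s_i\mu}}{A_\mu}=\frac{y_{i+1}-y_i}{y_i-ty_{i+1}}\qquad\hbox{and}\qquad
\frac{A'_{s_j\nu}}{A'_\nu}=\frac{w_{j+1}-tw_j}{w_j-w_{j+1}}.$$
So \eqref{HU}, and \eqref{HV} for $\nu_j>\nu_{j+1}$, are restatements of \eqref{Es}.

For such $\nu$, the operator $H_j$ is not scalar on the span of $V_\nu$ and $V_{s_j\nu}$, so it has trace $t-1$ and determinant $-t$ there. These two values and $H_jV_\nu$ determine its matrix. The matrix given by \eqref{HV} has this trace and determinant, which proves \eqref{HV} for $s_j\nu$. If $\nu_j=\nu_{j+1}$, then $w_{j+1}=tw_j$ and \eqref{HV} is \eqref{Eeq}.
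\end{proof}

\subsection{Interpolation polynomials}

The next proposition is due to Knop \cite{Kn97} and Sahi \cite{Sa96}. Their conventions differ from ours, so we include the proof.

\begin{prop}\label{KnopSahi}
For each $\mu\in\ZZ^n_{\ge0}$ there is a unique polynomial $E^*_\mu=E_\mu+(\hbox{terms of lower degree})$ such that
$$E^*_\mu(y(\eta))=0\qquad\hbox{for all $\eta\in\ZZ^n_{\ge0}$ with $|\eta|\le|\mu|$ and $\eta\ne\mu$.}$$
The linear map $\Xi_n$ given by $\Xi_nE_\mu=E^*_\mu$ commutes with $H_1,\ldots,H_{n-1}$ and satisfies
\begin{equation}\label{Xirel}
\Xi_n\circ(x_i+Z_i)=x_i\circ\Xi_n\qquad\hbox{for $i\in\{1,\ldots,n\}$.}
\end{equation}
\end{prop}

\begin{proof}
For any polynomial $f$, and $y=y(\eta)$, the rules \eqref{yrules} give
\begin{equation}\label{Hvalue}
(H_if)(y(\eta))=\frac{(1-t)y_{i+1}}{y_i-y_{i+1}}f(y(\eta))+\frac{ty_i-y_{i+1}}{y_i-y_{i+1}}f(y(s_i\eta)).
\end{equation}
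The second coefficient is zero exactly when $\eta_i=\eta_{i+1}$.

We construct the $E^*_\mu$ along the moves \eqref{moves}, starting from $E^*_0=1$, with the extra property $E^*_\mu(y(\mu))\ne0$. For $s_i\mu$, apply the operator in \eqref{Es} to $E^*_\mu$. The required properties follow from \eqref{Hvalue}. For $\pi\mu$, take $q^{\mu_n}(x_1-1)gE^*_\mu$, which has top component $E_{\pi\mu}$ by \eqref{Epi}. It vanishes at $y(\eta)$ if $\eta_1=0$, since then $y_1(\eta)=1$. Its value at $y(\pi\eta)$ is a nonzero multiple of $E^*_\mu(y(\eta))$. This proves existence.

The matrix $(E^*_\mu(y(\eta)))_{|\mu|,|\eta|<d}$ is triangular with nonzero diagonal. So a polynomial of degree less than $d$ which vanishes at all $y(\eta)$ with $|\eta|<d$ is zero, and uniqueness follows.

It also follows that, for $f$ homogeneous of degree $d$, $\Xi_nf$ is the only polynomial of the form $f+(\hbox{lower degree})$ which vanishes at all $y(\eta)$ with $|\eta|<d$. By \eqref{Hvalue}, this description gives $\Xi_nH_if=H_i\Xi_nf$. It also gives $\Xi_n(x_iE_\mu)=(x_i-y_i(\mu))E^*_\mu$, which is \eqref{Xirel}.
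\end{proof}

The \emph{relative interpolation polynomial} is
\begin{equation}\label{Estarzdefn}
E^{*z}_\mu=t^{-N(z,\mu)}H_zE^*_\mu=\Xi_nE^z_\mu.
\end{equation}
When $\mu$ is a partition these are, up to conventions, the interpolation ASEP polynomials of \cite{BDW25}.

\section{Variable by variable recursions}

We now prove the two recursions used for Theorem \ref{main}. Let $n\ge2$, and put
$$R_k=H_{n-1}H_{n-2}\cdots H_k\quad\hbox{for $k\in\{1,\ldots,n-1\}$},\qquad R_n=1.$$
The braid relations and \eqref{Hrels} give
\begin{equation}\label{RH}
R_{i+1}H_i=R_i,\qquad R_iH_i=(t-1)R_i+tR_{i+1},\qquad
R_kH_i=\begin{cases}H_iR_k,&\hbox{if $i<k-1$,}\\ H_{i-1}R_k,&\hbox{if $i>k$,}\end{cases}
\end{equation}
and, for $k\ge2$,
\begin{equation}\label{Rx}
R_1\,x_1H_1\cdots H_{n-1}=t^{n-1}x_n,\qquad
R_k\,x_1H_1\cdots H_{n-1}=x_1H_1\cdots H_{n-2}\,R_{k-1}.
\end{equation}
The last identity uses $H_i(H_1\cdots H_{n-1})=(H_1\cdots H_{n-1})H_{i-1}$ for $i\ge2$.

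\subsection{The recursion for $E^z_\mu$}

\begin{prop}\label{varbyvar}
Let $\mu\in\ZZ^n_{\ge0}$ and $k\in\{1,\ldots,n\}$. With $\theta^k_{\mu\nu}$ as in \eqref{thetak},
$$R_kE_\mu=\sum_{\nu\in\ZZ^{n-1}_{\ge0}}\theta^k_{\mu\nu}\;x_n^{|\mu|-|\nu|}\,E_\nu(x_1,\ldots,x_{n-1}).$$
In particular, $E_\nu$ occurs if and only if $C^k_\nu\prec B_\mu$.
\end{prop}

\begin{proof}
We use induction along the moves \eqref{moves}, proving the statement for all $k$ at once.

\smallskip\noindent
\emph{The case $\mu=0$.} Here $B_\mu=\{1,\ldots,n\}$, and the only set $C^k_\nu$ interlacing it is $B_\mu\setminus\{k\}$, with $\nu=0$. We have $\sigma(i)=i$ for $i<k$, $\sigma(k)=n$, and $\sigma(i)=i-1$ for $i>k$. So $\ell(\sigma)=\#L=\crs=n-k$ and $\maj=0$. For each pair $i\le j$, either $c_i=b_i$ or $c_j=b_{j+1}$, so $\Psi=1$. Thus $\theta^k_{00}=t^{n-k}=R_k1$.

\smallskip\noindent
\emph{From $\mu$ to $\pi\mu$.} By \eqref{Epi} and \eqref{Rx},
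\begin{equation}\label{xnE}
R_1E_{\pi\mu}=t^{\,n-v_\mu(n)}x_nE_\mu.
\end{equation}
So the statement for $(\pi\mu,1)$ follows from the statement for $(\mu,n)$ and Lemma \ref{shift}. For $k\ge2$, use \eqref{Epi} and \eqref{Rx}, then the statement for $(\mu,k-1)$, and then \eqref{Epi} in $n-1$ variables:
$$R_kE_{\pi\mu}=t^{1-v_\mu(n)}x_1H_1\cdots H_{n-2}R_{k-1}E_\mu
=\sum_\nu t^{\,v_\nu(n-1)-v_\mu(n)}\,\theta^{k-1}_{\mu\nu}\,x_n^{|\mu|-|\nu|}E_{\pi\nu}.$$
By Lemma \ref{shift}, this is the statement for $(\pi\mu,k)$.

\smallskip\noindent
\emph{From $\mu$ to $s_i\mu$, where $\mu_i>\mu_{i+1}$.} For indeterminates $y_1,\ldots,y_n$ put
$$F_k(y)=\sum_\nu\zeta_{\mu\nu}\,K_k(y;y(\nu))\,x_n^{|\mu|-|\nu|}\,V_\nu.$$
This sum is finite, and it is unchanged if $\mu$ is replaced by $s_i\mu$. By Proposition \ref{kernel}, the induction hypothesis is $R_kU_\mu=F_k(y(\mu))$ for all $k$, and the goal is $R_kU_{s_i\mu}=F_k(s_iy(\mu))$. Compare \eqref{HU} with \eqref{Ddefn}. Since $y_i(\mu)\ne ty_{i+1}(\mu)$, it is enough to show that
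\begin{equation}\label{goal}
R_kH_iU_\mu=(D^y_iF_k)(y(\mu)).
\end{equation}
If $k\in\{i,i+1\}$, then \eqref{goal} follows from the induction hypothesis, the first two relations in \eqref{RH}, and Lemma \ref{Kids}(a).

Let $k\notin\{i,i+1\}$ and define $j$ by $\hat\jmath=i$. By \eqref{RH}, the left side of \eqref{goal} is $H_jF_k(y(\mu))$. The factor $\zeta_{\mu\nu}x_n^{|\mu|-|\nu|}$ is the same for $\nu$ and $s_j\nu$, so only those $\nu$ with $\zeta_{\mu\nu}\ne0$ occur on either side. Fix such a $\nu$, and write $y=y(\mu)$ and $w=y(\nu)$. By \eqref{HV}, the coefficient of $\zeta_{\mu\nu}x_n^{|\mu|-|\nu|}V_\nu$ in $H_jF_k(y)$ is
$$\frac{(1-t)w_{j+1}K_k(y;w)-[\nu_j\ne\nu_{j+1}]\,(w_j-tw_{j+1})K_k(y;s_jw)}{w_j-w_{j+1}}.$$
By Lemma \ref{Kids}(c) the factor $[\nu_j\ne\nu_{j+1}]$ may be omitted. So the coefficient is $(D^w_jK_k)(y;w)$, which equals $(D^y_iK_k)(y;w)$ by Lemma \ref{Kids}(b). This proves \eqref{goal}.
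\end{proof}

\begin{remark}\label{signs}
\textbf{Signs.} For $0<q,t<1$ the sign of $\theta(B,C)$ is $\sgn(B,C)$. The $\theta^k_{\mu\nu}$ are coefficients with respect to a basis, so the negative ones cannot be removed from Proposition \ref{varbyvar}.

For $n\le3$ they can be avoided by choosing which variable to remove first. Let $c=s_1\cdots s_{n-1}$ and $k=z^{-1}(n)$. By \eqref{Zdefn}, $gR_kZ_k=t^{n-k}H_1\cdots H_{k-1}$. Together with $gH_ig^{-1}=H_{i+1}$ for $i\le n-2$, this gives
$$H_{cz}E_\mu=t^{k-n}y_k(\mu)\,gH_zE_\mu.$$
So every $E^z_\mu$ is a Laurent monomial in $q,t$ times $g^jE^{z_0}_\mu$, for some $j$ and some $z_0$ with $z_0^{-1}(n)=v_\mu^{-1}(n)$. In a pattern of type $(z_0,\mu)$ the top pair has $\sigma(n)=n$. If $n\le3$, then every $\sigma$ which occurs is $1$ or $s_1$, and all signs are positive.
\end{remark}

\subsection{The recursion for $E^{*z}_\mu$}

\begin{prop}\label{varbyvarstar}
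Let $\mu\in\ZZ^n_{\ge0}$ and $k\in\{1,\ldots,n\}$. Write $\alpha$ and $\beta$ for the weakly increasing rearrangements of $\mu$ and $\nu$, and put $\beta_0=0$. Then
$$R_kE^*_\mu=\sum_{\nu:\ C^k_\nu\prec B_\mu}\theta^k_{\mu\nu}\,\Big(\prod_{i=1}^n\ \prod_{a=\beta_{i-1}}^{\alpha_i-1}(x_n-q^at^{i-1})\Big)\,E^*_\nu(x_1,\ldots,x_{n-1}).$$
\end{prop}

\begin{proof}
Let $u$ be an indeterminate, and put
$$d_\mu(u)=\prod_{i=1}^n(ut^{v_\mu(i)-1};q)_{\mu_i}=\prod_{i=1}^n(ut^{i-1};q)_{\alpha_i}.$$
Define $d_\nu(u)$ in the same way, with $n-1$ in place of $n$. Then
\begin{equation}\label{dratio}
\prod_{i=1}^n\ \prod_{a=\beta_{i-1}}^{\alpha_i-1}(x_n-q^at^{i-1})=x_n^{|\mu|-|\nu|}\,\frac{d_\mu(x_n^{-1})}{d_\nu(tx_n^{-1})}.
\end{equation}

Let $M=\FF(x_n)[x_1,\ldots,x_{n-1}]$. Write $Z'_1,\ldots,Z'_{n-1}$ for the operators \eqref{Zdefn} in $n-1$ variables. These and $\Xi_{n-1}$ act on $x_1,\ldots,x_{n-1}$, treating $x_n$ and $u$ as scalars. Define
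\begin{itemize}
\item the $\FF[u]$-linear operator $\Delta$ on $\FF[u][x_1,\ldots,x_n]$ by $\Delta E_\mu=d_\mu(u)E_\mu$;
\item the substitution $\ev\colon\FF[u][x_1,\ldots,x_n]\to M$ by $u\mapsto x_n^{-1}$;
\item the invertible $\FF(x_n)$-linear operator $\Delta'$ on $M$ by $\Delta'E_\nu=d_\nu(tx_n^{-1})E_\nu$.
\end{itemize}
Let $\Phi=(\Delta')^{-1}\circ\ev\circ\Delta$, viewed as a map $\FF[x_1,\ldots,x_n]\to M$.

The eigenvalue $d_\mu(u)$ is constant on $S_n$-orbits. So, by Lemma \ref{UV}, $\Delta$ commutes with all the $H_i$, as well as with all the $Z_i$. Similarly $\Delta'$ commutes with $H_1,\ldots,H_{n-2}$ and the $Z'_i$. By Proposition \ref{varbyvar} and \eqref{dratio}, the right side of the statement is $\Xi_{n-1}\Phi R_kE_\mu$. The left side is $\Xi_nR_kE_\mu$. It remains to prove
\begin{equation}\label{Xifactor}
\Xi_n=\Xi_{n-1}\Phi.
\end{equation}
We first show that
\begin{equation}\label{Phirel}
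\Phi(x_n+Z_n)=x_n\Phi\qquad\hbox{and}\qquad \Phi(x_i+Z_i)=(x_i+Z'_i)\Phi\quad\hbox{for $i<n$}.
\end{equation}

By \eqref{xnE}, $\Delta$ acts on $x_nE_\mu$ by the scalar $d_{\pi\mu}(u)=(1-uy_n(\mu))d_\mu(u)$. Hence $\Delta x_n=x_n(1-uZ_n)\Delta$, and so
\begin{equation}\label{Deltan}
\Delta(x_n+Z_n)=\big(x_n+(1-ux_n)Z_n\big)\Delta.
\end{equation}
Since $\ev$ kills multiples of $1-ux_n$, this gives the first relation in \eqref{Phirel}. The same computation in $n-1$ variables, with $u=tx_n^{-1}$, gives
\begin{equation}\label{Deltaprime}
\Delta'(x_{n-1}+Z'_{n-1})=\big(x_{n-1}+(1-tx_{n-1}x_n^{-1})Z'_{n-1}\big)\Delta'.
\end{equation}

Write $H=H_{n-1}$. Multiply \eqref{Deltan} by $tH^{-1}$ on the left and by $H^{-1}$ on the right. By \eqref{Zdefn} and \eqref{Hrels}, the result is
\begin{equation}\label{Deltanminus}
\Delta(x_{n-1}+Z_{n-1})=\big(x_{n-1}+tH^{-1}(1-ux_n)Z_nH^{-1}\big)\Delta.
\end{equation}
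From $tH^{-1}=H+1-t$ and $Hx_n-x_nH=(tx_{n-1}-x_n)s_{n-1}$ we get
$$tH^{-1}(1-ux_n)=(1-ux_n)\,tH^{-1}+u(x_n-tx_{n-1})\,s_{n-1}.$$
Moreover $(s_{n-1}g^{-1}f)(x)=f(qx_{n-1},x_1,\ldots,x_{n-2},x_n)$, which is the operator $g^{-1}$ in $n-1$ variables. Therefore
$$s_{n-1}Z_nH^{-1}=s_{n-1}g^{-1}H_1\cdots H_{n-2}=Z'_{n-1}.$$
Substitute these two identities in \eqref{Deltanminus} and apply $\ev$, which commutes with $Z'_{n-1}$. This gives
$$\ev\,\Delta\,(x_{n-1}+Z_{n-1})=\big(x_{n-1}+(1-tx_{n-1}x_n^{-1})Z'_{n-1}\big)\,\ev\,\Delta.$$
Comparing with \eqref{Deltaprime} proves \eqref{Phirel} for $i=n-1$. For $i\le n-2$ the map $\Phi$ commutes with $H_i$. So the relation for $i$ follows from the relation for $i+1$ on multiplying by $tH_i^{-1}$ on the left and by $H_i^{-1}$ on the right. This completes the proof of \eqref{Phirel}.

Let $\Omega$ be either $\Xi_n$ or $\Xi_{n-1}\Phi$. By \eqref{Xirel} and \eqref{Phirel},
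$$\Omega(1)=1\qquad\hbox{and}\qquad \Omega(x_if)=x_i\,\Omega(f)-\Omega(Z_if)\quad\hbox{for all $i$ and $f$.}$$
The $Z_i$ preserve degree, so these conditions determine $\Omega$ by induction on the degree. This proves \eqref{Xifactor}.
\end{proof}

\end{document}
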